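\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\cZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A biased sieve and additive complements]
{A biased sieve and additive complements to the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prime numbers, additive complements, Romanoff numbers,
random sieve, relative entropy}
\subjclass[2020]{Primary 11P32; Secondary 11B13, 11N35, 11N36}

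\begin{document}
\begin{abstract}
We give a short proof of a theorem of Radomskii: if $X$ is large and
$\mathcal B\subseteq\mathbb Z_{\ge0}$ has $B(X)$ elements up to $X$, then
$[X/2,X]$ contains $\lfloor c\log X\log\log X/(B(X)+1)\rfloor$ consecutive
integers, none of which is a prime plus an element of $\mathcal B$.
His lower bounds for additive complements to the primes and for gaps
between Romanoff numbers follow. We show that any set of $k$ integers has
a translate, by an element of any prescribed interval of length
$\exp(Ck/\log k)$, all of whose members have a small prime factor.
In place of a multidimensional sieve weight, we use the square root of
the density of a biased random sieve. The only facts needed about primes
are Mertens' estimates.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Write $\PP$ for the set of primes. Given $\cB\subseteq\cZ_{\ge0}$, let
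\[
 B(X)=\#(\cB\cap[0,X]),\qquad \PP+\cB=\{p+a:p\in\PP,\ a\in\cB\}.
\]
If $\PP+\cB$ misses only finitely many positive integers, then $\cB$ is
called an \emph{asymptotic additive complement to the primes}.

Erd\H{o}s~\cite{Erdos} found such a complement with $B(X)\ll(\log X)^2$,
and Problem~32 in~\cite{Bloom} asks, among other things, whether
$B(X)\ll\log X$ can be achieved. Ruzsa~\cite{Ruzsa} showed that every
complement has $\liminf B(X)/\log X\ge e^{\gamma}$, with $\gamma$ Euler's
constant, and conjectured that $B(X)/\log X\to\infty$.
Radomskii~\cite[Theorems~1.1 and~1.2]{Rad} recently settled this
conjecture by proving the next two theorems. Our purpose is to give a
simpler proof of them.

\begin{theorem}[The block theorem]\label{thm:block}
There are absolute constants $c_*,X_*>0$ for which the following is true.
Let $\cB\subseteq\cZ_{\ge0}$, let $X\ge X_*$ be real, and suppose that
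\begin{equation}\label{eq:H}
 H=\left\lfloor c_*\frac{\log X\log\log X}{B(X)+1}\right\rfloor
\end{equation}
is at least $1$. Then, for some integer $N$, all of $N+1,\ldots,N+H$ lie
in $[X/2,X]$ and none of them lies in $\PP+\cB$.
\end{theorem}

\begin{theorem}[Complements to the primes]\label{thm:complement}
If $\cB$ is an asymptotic additive complement to the primes, then
$B(X)\ge c\log X\log\log X$ for $X\ge X_0(\cB)$, where $c>0$ is absolute.
\end{theorem}

A second consequence concerns the sets $\cR_a=\{p+a^n:p\in\PP,\ n\ge1\}$,
which have positive lower density by Romanoff's theorem~\cite{Romanoff}.
Let $G_{\cR_a}(X)$ be the largest number of consecutive integers in
$[1,X]$ that all lie outside $\cR_a$. Kalmynin and Konyagin obtained
$G_{\cR_2}(X)\gg\log\log X/\log\log\log X$ (see \cite[\S1]{Rad}), and
Radomskii~\cite{RadGaps,Rad} removed the denominator.

\begin{theorem}\label{thm:romanoff}
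For each integer $a\ge2$, we have $G_{\cR_a}(X)\gg_a\log\log X$ once $X$
is large enough.
\end{theorem}

As in~\cite{Rad}, we look for an $N$ such that $N+s$ has a small prime
factor for each of the shifts $s=j-a$, where $1\le j\le H$ and
$a\in\cB\cap[0,X]$. The proof in~\cite{Rad} first thins out the shifts by
a preliminary sieve. It then discards the primes dividing their
differences and adapts the weight from OpenAI's work on long gaps between
primes~\cite{LG}. (For the contents of~\cite{LG} we rely on the accounts
in~\cite{Freiberg,Rad}.) That weight is the square of a truncated product
$R$ of divisor sums, one for each shift. We keep the central idea of these
arguments: $R$ involves only small moduli, and on the set where $n+s$ has
no small prime factor it agrees with a function of much smaller mean
square.

What is different here is the way $R$ is obtained. We choose the residues
of $n$ modulo the primes at random, one prime after another, favouring
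classes that remove a surviving shift. Ignoring any one prime changes the
law of $n$ very little. This forces the square root of its density to have
most of its Fourier mass at small denominators. A general inequality
(Lemma~\ref{lem:truncation}) then shows that a smooth truncation yields a
suitable $R$. The only information needed about the random sieve is the
expected number of survivors, so the shifts may be arbitrary. There is no
preliminary sieve, no set of exceptional primes, no sum over tuples of
divisors, and no estimate for correlations between different shifts.

Several of the tools are borrowed. Biased random residue classes are used
for prime gaps by Ford, Green, Konyagin, Maynard and Tao~\cite{FGKMT}, and
in the tilted sieve of GPT-5.6~Sol, which favours the zero class; see
Freiberg~\cite{Freiberg}. In Lemma~\ref{lem:energy} we use the standard
comparison of Hellinger distance, relative entropy and $\chi^2$-divergence
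\cite[\S2.4]{Tsybakov}. The basis in Lemma~\ref{lem:truncation}, made of
Dirichlet characters times Ramanujan sums, is the one in Selberg's form of
the large sieve; see \cite[Th\'eor\`eme~7A]{Bombieri} and~\cite{Motohashi}.
Functions with prescribed support and small Dirichlet energy play a similar
role in coding theory, in the work of Friedman and Tillich~\cite{FT} and
of Navon and Samorodnitsky~\cite{NS}. Whatever we need from these sources
is proved below.

Section~\ref{sec:notation} sets out the notation, and
Section~\ref{sec:lemma} contains the lemma on shifts. We derive
Theorem~\ref{thm:block} in Section~\ref{sec:block} and its two
consequences in Section~\ref{sec:consequences}.

\section{Notation}\label{sec:notation}

The letters $p,q,r$ are reserved for primes. We write $(m,n)$ for the
greatest common divisor, $\varphi$ for Euler's function, $\ind$ for an
indicator, and $e(t)=e^{2\pi it}$. Constants implied by $O$, $\ll$ and
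$\asymp$ are absolute unless a subscript is shown. For $t\ge2$, Mertens'
estimates give
\begin{equation}\label{eq:mertens}
 \begin{gathered}
 \sum_{p\le t}\frac1p=\log\log t+O(1),\qquad
 \prod_{p\le t}\Bigl(1-\frac1p\Bigr)\asymp\frac1{\log t},\\
 \sum_{p\le t}\frac{\log p}p\ll\log t,\qquad
 \sum_{p>t}\frac1{p\log p}\ll\frac1{\log t};
 \end{gathered}
\end{equation}
the fourth follows from the third by partial summation.

Let $P$ be squarefree. By the Chinese remainder theorem, we regard a
function $F:\cZ/P\cZ\to\mathbb C$ as a function of the coordinates
$n\bmod p$, $p\mid P$. Its mean is $\E F$, and $\|F\|^2=\E|F|^2$.
For $d\mid P$, let $V_d$ be the span of the functions $n\mapsto e(an/d)$
with $(a,d)=1$. These spaces are mutually orthogonal and invariant under
translation, and Fourier expansion gives
\[
 F=\sum_{d\mid P}F_d\quad(F_d\in V_d),\qquad
 \|F\|^2=\sum_{d\mid P}\|F_d\|^2.
\]
The space $V_p$ consists of the functions of $n\bmod p$ with mean zero,
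and $V_dV_{d'}\subseteq V_{dd'}$ when $(d,d')=1$. If $F$ does not depend
on the coordinate $n\bmod p$, then it has period $P/p$, so $F_d=0$
whenever $p\mid d$. We say that $F$ has \emph{level $D$} if $F_d=0$ for
all $d>D$.

\section{A lemma on arbitrary shifts}\label{sec:lemma}

\begin{lemma}\label{lem:shifts}
There is an absolute constant $C>0$ such that the following holds for
every sufficiently large integer $k$. Let $S$ be a set of at most $k$
integers, and let $I$ be a block of at least $\exp(Ck/\log k)$ consecutive
integers. Then there is an $n\in I$ such that each $n+s$, $s\in S$, is
divisible by a prime not exceeding $\exp(k^{1/4})$.
\end{lemma}

\begin{remark}
This statement takes the place of both the preliminary sieve and
Lemma~3.1 of~\cite{Rad}. Nothing is assumed about the size of the shifts
or about their distribution in residue classes.
\end{remark}

Throughout this section $k$ is large, and
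\begin{equation}\label{eq:parameters}
 y=\exp(k^{1/4}),\qquad z=8k^2,\qquad P=\prod_{p\le y}p,\qquad
 J=\frac1k+\sum_{z<p\le y}\frac1p.
\end{equation}
By \eqref{eq:mertens}, $J=(\frac14+o(1))\log k$. Call $n$ \emph{good} if
$(n+s,P)>1$ for all $s\in S$, and \emph{bad} otherwise. We have to find a
good $n$ in $I$.

\subsection{The biased sieve}

For primes $q\le y$, set
\[
 g_q=\frac1k+\sum_{q\le r\le y}\frac1r,\qquad
 \theta_q=\begin{cases}0,&q\le z,\\ 4/g_q,&q>z.\end{cases}
\]
For $A\subseteq S$, let $h_{q,A}(n)$ be $1$ if $q\mid n+s$ for some
$s\in A$, and $0$ otherwise. Put
\[
 \mu_{q,A}=1+\theta_q\,(h_{q,A}-\E h_{q,A}).
\]
This is a function of $n\bmod q$ with mean $1$. If $q>z$, then
$\theta_q\le4k$ and $\E h_{q,A}\le k/q\le1/(8k)$. Hence, for every
$q\le y$,
\begin{equation}\label{eq:mu-lower}
 \mu_{q,A}\ge\tfrac12\ \text{ everywhere},\qquad
 \mu_{q,A}\ge1+\tfrac12\theta_q\ \text{ where }h_{q,A}=1.
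\end{equation}
If $A\subseteq A'\subseteq S$, then $h_{q,A'}-h_{q,A}$ is the indicator of
at most $|A'\setminus A|$ classes modulo $q$. The variance of an indicator
is at most its mean, so
\begin{equation}\label{eq:mu-difference}
 \|\mu_{q,A'}-\mu_{q,A}\|^2\le\frac{\theta_q^2}{q}\,|A'\setminus A|.
\end{equation}

We choose a random $n\bmod P$ by selecting its coordinates in increasing
order of the primes. When $q$ is reached, the set of survivors
\[
 S_q=S_q(n)=\{s\in S:\ r\nmid n+s\text{ for all }r<q\}
\]
is already known, and we take $n\equiv a\pmod q$ with probability
$\mu_{q,S_q}(a)/q$. The law of $n$ has density
\[
 \rho=\prod_{q\le y}\rho_q,\qquad \rho_q(n)=\mu_{q,S_q(n)}(n),
\]
with respect to the uniform distribution. In particular, $\rho>0$ and
$\E\rho=1$.

Given a prime $p\le y$, we also consider the same procedure with $p$
\emph{ignored}: the coordinate $n\bmod p$ is chosen uniformly and removes
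no shift. Thus we put
\[
 \begin{gathered}
 S'_q(n)=\{s\in S:\ r\nmid n+s\text{ for all }r<q,\ r\ne p\},\\
 \rho'=\prod_{q\le y}\rho'_q,\qquad \rho'_p=1,\qquad
 \rho'_q(n)=\mu_{q,S'_q(n)}(n)\quad(q\ne p),
 \end{gathered}
\]
and write $\E'F=\E(\rho'F)$ for the corresponding expectation. Neither
$\rho'$ nor any $S'_q$ depends on the coordinate $n\bmod p$.

\begin{lemma}[Survivors]\label{lem:survivors}
We have $\E(\rho\ind_{\mathrm{bad}})\le1/k$. Moreover, whichever prime
$p\le y$ is ignored,
\begin{equation}\label{eq:survivors}
 \theta_q^2\,\E'|S'_q|\ll\frac{k}{J^2\log q}\qquad(q\le y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\in S$. Condition on the choices made before the prime $r$, and
suppose that $s$ has survived them. By \eqref{eq:mu-lower}, it survives
the choice at $r$ with probability at most
\[
 1-\frac{1+\theta_r/2}{r}
 \le\alpha_r:=\Bigl(1-\frac1r\Bigr)\Bigl(1-\frac{\theta_r}{2r}\Bigr).
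\]
For $r>z$ we have
\[
 1-\frac{\theta_r}{2r}=1-\frac2{rg_r}
 \le\Bigl(\frac{g_r-1/r}{g_r}\Bigr)^2.
\]
Here $g_r-1/r$ is the value of $g$ at the next prime, or $1/k$ if $r$ is
the last prime up to $y$. At the first prime after $z$, the value of $g$
is $J$. The product therefore telescopes, and with \eqref{eq:mertens} we
get
\begin{equation}\label{eq:telescope}
 \prod_{r\le y}\alpha_r\le\frac1{(kJ)^2},\qquad
 \prod_{r<q}\alpha_r\ll\frac{g_q^2}{J^2\log q}\quad(z<q\le y).
\end{equation}
Summing the first bound over $s\in S$ gives
$\E(\rho\ind_{\mathrm{bad}})\le1/(kJ^2)\le1/k$.

When $p$ is ignored, the same reasoning applies at every $r\ne p$. Since
$\alpha_p\ge1/4$, it follows that $\E'|S'_q|\le4k\prod_{r<q}\alpha_r$.
For $q>z$ we have $\theta_qg_q=4$, so the second bound in
\eqref{eq:telescope} gives \eqref{eq:survivors}. For $q\le z$, the left
side of \eqref{eq:survivors} is zero.
\end{proof}

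\subsection{The effect of one prime}

\begin{lemma}[An energy estimate]\label{lem:energy}
The function $f=\sqrt\rho$ satisfies $\|f\|=1$ and
\[
 \sum_{d\mid P}\|f_d\|^2\log d\le C_1\frac k{\log k}
\]
with an absolute constant $C_1\ge1$.
\end{lemma}

\begin{proof}
We have $\|f\|^2=\E\rho=1$. Fix $p\le y$, and let $\rho'$ be the density
obtained by ignoring $p$. The function $\sqrt{\rho'}$ has no component in
$V_d$ when $p\mid d$. Using this, then $\E\rho=\E\rho'=1$, and then
$1-t\le\log(1/t)$, we obtain
\begin{equation}\label{eq:entropy}
 \sum_{\substack{d\mid P\\p\mid d}}\|f_d\|^2
 \le\bigl\|\sqrt\rho-\sqrt{\rho'}\bigr\|^2
 =2\,\E'\bigl(1-\sqrt{\rho/\rho'}\bigr)
 \le\sum_{q\le y}\E'\log\frac{\rho'_q}{\rho_q}.
\end{equation}

To estimate the term indexed by $q$, condition on the coordinates at the
primes below $q$. Then $\rho_q$ and $\rho'_q$ become functions $\mu$ and
$\mu'$ of $n\bmod q$, each of mean $1$, and $\mu'$ is the conditional
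density of $n\bmod q$. As $\mu\ge1/2$, the conditional expectation of the
logarithm is
\[
 \E\Bigl(\mu'\log\frac{\mu'}\mu\Bigr)
 \le\E\Bigl(\mu'\Bigl(\frac{\mu'}\mu-1\Bigr)\Bigr)
 =\E\frac{(\mu'-\mu)^2}{\mu}
 \le2\|\mu'-\mu\|^2.
\]
We bound the last expression by \eqref{eq:mu-difference} and average over
the conditioning. There are three cases.

If $q<p$, then $\rho'_q=\rho_q$, and the term is zero.

If $q=p$, then $\mu'=1=\mu_{p,\varnothing}$ and $S_p=S'_p$, so the term is
at most $2\theta_p^2\,\E'|S'_p|/p$.

If $q>p$, then $S_q\subseteq S'_q$ and
$S'_q\setminus S_q=\{s\in S'_q:p\mid n+s\}$. Since $\rho'$ and $S'_q$ do
not depend on $n\bmod p$, averaging over that coordinate gives
$\E'|S'_q\setminus S_q|=\E'|S'_q|/p$. The term is therefore at most
$2\theta_q^2\,\E'|S'_q|/(pq)$.

Inserting these bounds in \eqref{eq:entropy}, and applying
\eqref{eq:survivors} and \eqref{eq:mertens}, we find
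\[
 \sum_{\substack{d\mid P\\p\mid d}}\|f_d\|^2
 \ll\frac k{J^2p}\biggl(\frac1{\log p}+\sum_{q>p}\frac1{q\log q}\biggr)
 \ll\frac k{J^2p\log p}.
\]
Multiply by $\log p$ and sum over $p\le y$. Since
$\log d=\sum_{p\mid d}\log p$ for $d\mid P$, the result is
\[
 \sum_{d\mid P}\|f_d\|^2\log d
 \ll\frac k{J^2}\sum_{p\le y}\frac1p\ll\frac k{\log k}.\qedhere
\]
\end{proof}

\subsection{Smooth truncation and finite averages}

The two lemmas of this subsection do not involve the sieve. For $D>1$,
define
\[
 w(d)=\max\Bigl(0,\,1-\frac{\log d}{\log D}\Bigr),\qquad
 WF=\sum_{d\mid P}w(d)F_d.
\]
Then $WF$ has level $D$, and $\|WF\|\le\|F\|$.

\begin{lemma}[Truncation]\label{lem:truncation}
Let $s\in\cZ$, and suppose that $F(n)=0$ whenever $(n+s,P)=1$. Then there
is a function $R_s$ of level $D$ such that $R_s(n)=WF(n)$ whenever
$(n+s,P)=1$, and
\[
 \|R_s\|^2\ll\frac{(\log y)^3}{(\log D)^2}\,\|F\|^2.
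\]
\end{lemma}

\begin{proof}
Since the spaces $V_d$ are invariant under translation, we may take $s=0$.
Put
\[
 \psi_p(n)=1-p\ind_{p\mid n},\qquad
 \psi_m=\prod_{p\mid m}\psi_p\quad(m\mid P).
\]
The function $\psi_p$ has mean zero, equals $1$ when $p\nmid n$, and has
$\|\psi_p\|^2=p-1$. Hence $1$, $\psi_p$ and the $p-2$ nonprincipal
Dirichlet characters modulo $p$ form an orthogonal basis for the functions
of $n\bmod p$, and all but the first lie in $V_p$. Taking products over
$p\mid P$, we get an orthogonal basis for the functions modulo $P$. It
consists of the functions $\chi\psi_m$, where $\chi$ is a primitive
character of conductor $\ell=\ell(\chi)$ dividing $P$, possibly $\ell=1$,
and $m\mid P/\ell$. Moreover,
\[
 \chi\psi_m\in V_{\ell m},\qquad
 \|\chi\psi_m\|^2=\varphi(m)\|\chi\|^2.
\]
Expand $F=\sum_{\chi,m}c(\chi,m)\chi\psi_m$, and define
\[
 R_0=\sum_\chi b(\chi)\chi,\qquad
 b(\chi)=\sum_{m\mid P/\ell}w(\ell m)\,c(\chi,m).
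\]
As $b(\chi)=0$ for $\ell>D$, the function $R_0$ has level $D$. On the
group $(\cZ/P\cZ)^\times$ every $\psi_m$ equals $1$, so $R_0=WF$ there.

On this group $F$ vanishes, while the $\chi$ are distinct characters and
so are linearly independent. Therefore $\sum_mc(\chi,m)=0$ for each
$\chi$. We may thus replace $w(\ell m)$ in $b(\chi)$ by
$w(\ell m)-w(\ell)$, which is at most $\log m/\log D$ in absolute value.
By the Cauchy--Schwarz inequality,
\[
 |b(\chi)|^2\le\frac{M}{(\log D)^2}
      \sum_{m\mid P/\ell}\varphi(m)|c(\chi,m)|^2,\qquad
 M=\sum_{m\mid P}\frac{(\log m)^2}{\varphi(m)}.
\]
Multiplying by $\|\chi\|^2$ and summing over $\chi$ gives
$\|R_0\|^2\le M\|F\|^2/(\log D)^2$.

To bound $M$, write $\log m=\sum_{p\mid m}\log p$ and expand the square.
For $d\mid P$, the sum of $1/\varphi(m)$ over the $m\mid P$ divisible by
$d$ equals $P/(d\varphi(P))$. Hence, by \eqref{eq:mertens},
\[
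 M\le\frac P{\varphi(P)}
 \Biggl(\biggl(\sum_{p\le y}\frac{\log p}p\biggr)^2
       +\sum_{p\le y}\frac{(\log p)^2}p\Biggr)\ll(\log y)^3.\qedhere
\]
\end{proof}

The next lemma is a crude form of the large sieve.

\begin{lemma}[Finite averages]\label{lem:averages}
If $G$ has level $D$ and $I$ is a block of at least $D^4$ consecutive
integers, then
\[
 \frac12\|G\|^2\le\frac1{|I|}\sum_{n\in I}|G(n)|^2\le\frac32\|G\|^2.
\]
\end{lemma}

\begin{proof}
Write $G(n)=\sum_\xi c_\xi e(\xi n)$, where $\xi$ runs over the fractions
in $[0,1)$ with denominator at most $D$. There are at most $D^2$ of these,
and any two are at least $D^{-2}$ apart modulo $1$. Summing a geometric
progression, we get $|\sum_{n\in I}e((\xi-\xi')n)|\le D^2/2$ for
$\xi\ne\xi'$. Since $\sum_\xi|c_\xi|^2=\|G\|^2$, it follows that
\[
 \biggl|\sum_{n\in I}|G(n)|^2-|I|\,\|G\|^2\biggr|
 \le\frac{D^2}2\Bigl(\sum_\xi|c_\xi|\Bigr)^2
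 \le\frac{D^4}2\|G\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Lemma~\ref{lem:shifts}]
Take $\log D=16C_1k/\log k$ and $C=64C_1$, so that $|I|\ge D^4$. With
$f=\sqrt\rho$, put
\[
 F=f\ind_{\mathrm{good}},\qquad R=WF.
\]
Then $\|F\|\le1$, and Lemma~\ref{lem:survivors} gives
$\|f-F\|^2\le1/k\le1/16$. Since $(1-w(d))^2\le\log d/\log D$,
Lemma~\ref{lem:energy} gives $\|f-Wf\|^2\le1/16$. Hence
\[
 \|R\|\ge\|f\|-\|f-Wf\|-\|W(f-F)\|\ge\tfrac12.
\]
For each $s\in S$, the function $F$ vanishes where $(n+s,P)=1$. Let $R_s$
be the function supplied by Lemma~\ref{lem:truncation}.

Suppose that every $n\in I$ is bad. Then for each $n\in I$ there is an
$s\in S$ with $R(n)=R_s(n)$, and so $|R|^2\le\sum_{s\in S}|R_s|^2$ on $I$.
Averaging over $I$ and applying Lemma~\ref{lem:averages} to $R$ and to
each $R_s$, we obtain
\[
 \frac14\le\|R\|^2\le3\sum_{s\in S}\|R_s\|^2
 \ll\frac{k(\log y)^3}{(\log D)^2}\ll\frac{(\log k)^2}{k^{1/4}}.
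\]
This is false once $k$ exceeds an absolute constant. Thus $I$ contains a
good integer.
\end{proof}

\section{Deduction of the block theorem}\label{sec:block}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
With $C$ as in Lemma~\ref{lem:shifts}, set
\[
 c_*=\frac1{3C},\qquad k=\lfloor c_*\log X\log\log X\rfloor,\qquad
 y=\exp(k^{1/4}).
\]
As $X\to\infty$, we have $\exp(Ck/\log k)=X^{1/3+o(1)}$ and
$ky=X^{o(1)}$. We can therefore choose an absolute $X_*$ such that, for
$X\ge X_*$, Lemma~\ref{lem:shifts} applies to $k$, and $[X/2,X-k]$
contains more than $ky$ disjoint blocks of $\lceil\exp(Ck/\log k)\rceil$
consecutive integers.

By \eqref{eq:H}, the integer $H(B(X)+1)$ is at most $k$. Hence $H\le k$,
and the set
\[
 S=\{j-a:\ 1\le j\le H,\ a\in\cB\cap[0,X]\}
\]
has at most $k$ elements. At most $ky$ integers have the form $p-s$ with
$p\le y$ and $s\in S$, so one of our blocks contains none of them. Let $N$
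be the integer that Lemma~\ref{lem:shifts} finds in this block. For every
$s\in S$, the number $N+s$ is divisible by some prime $p\le y$ and is not
equal to $p$. It is therefore not prime.

Let $1\le j\le H$. Then $N+j\in[X/2,X]$, because $H\le k$. If $a\in\cB$
and $a\le X$, then $j-a\in S$, so $N+j-a$ is not prime. If $a>X$, then
$N+j-a$ is negative. Thus $N+j\notin\PP+\cB$.
\end{proof}

\section{Complements to the primes and Romanoff gaps}
\label{sec:consequences}

These two deductions are the same as in~\cite[\S5]{Rad}.

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
For $X$ large in terms of $\cB$, every integer in $[X/2,X]$ belongs to
$\PP+\cB$. By Theorem~\ref{thm:block}, the number $H$ in \eqref{eq:H} is
then less than $1$, which means that $B(X)+1>c_*\log X\log\log X$. The
theorem follows with $c=c_*/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:romanoff}]
Take $\cB=\{a^n:n\ge1\}$, for which $B(X)+1\le2\log X/\log a$ when
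$X\ge a$. For large $X$, Theorem~\ref{thm:block} gives
$G_{\cR_a}(X)\ge\lfloor\frac12c_*\log a\,\log\log X\rfloor$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#32},
\url{https://www.erdosproblems.com/32}.

\bibitem{Bombieri}
E.~Bombieri, \emph{Le grand crible dans la th\'eorie analytique des
nombres}, Ast\'erisque \textbf{18} (1974).

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{Some results on additive number theory},
Proc. Amer. Math. Soc. \textbf{5} (1954), 847--853.

\bibitem{FGKMT}
K.~Ford, B.~Green, S.~Konyagin, J.~Maynard and T.~Tao,
\emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018),
65--105.

\bibitem{Freiberg}
T.~Freiberg, \emph{A tyro's approach to the tilted sieve: beyond the
Erd\H{o}s--Rankin bound}, arXiv:2609.28253 (2026).

\bibitem{FT}
J.~Friedman and J.-P. Tillich, \emph{Generalized Alon--Boppana theorems
and error-correcting codes}, SIAM J. Discrete Math. \textbf{19} (2005),
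700--718.

\bibitem{Motohashi}
Y.~Motohashi, \emph{A note on the large sieve}, Proc. Japan Acad.
\textbf{53} (1977), 17--19.

\bibitem{NS}
M.~Navon and A.~Samorodnitsky, \emph{Linear programming bounds for codes
via a covering argument}, Discrete Comput. Geom. \textbf{41} (2009),
199--207.

\bibitem{LG}
OpenAI, \emph{Improved long gaps between primes}, preprint (2026).

\bibitem{RadGaps}
A.~Radomskii, \emph{Large gaps between Romanoff numbers},
arXiv:2609.38408 (2026).

\bibitem{Rad}
A.~Radomskii, \emph{Additive complements to the primes and large gaps
between Romanoff numbers}, arXiv:2610.14127 (2026).

\bibitem{Romanoff}
N.~P. Romanoff, \emph{\"Uber einige S\"atze der additiven Zahlentheorie},
Math. Ann. \textbf{109} (1934), 668--678.

\bibitem{Ruzsa}
I.~Z. Ruzsa, \emph{On the additive completion of primes},
Acta Arith. \textbf{86} (1998), 269--275.

\bibitem{Tsybakov}
A.~B. Tsybakov, \emph{Introduction to Nonparametric Estimation},
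Springer, New York, 2009.

\end{thebibliography}
\end{document}
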